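\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Stat}{\operatorname{Stat}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\title[A short proof of the central variational principle]
{A Short Proof of the Central Variational Principle
on Symmetric Symplectic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the variational principle of Rios and Ozorio de
Almeida, which recovers a hamiltonian flow and its generating function from
paths whose ends have a prescribed geodesic midpoint. We write the central
potential as the rate at which a moving chord sweeps out symplectic area, and
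read the whole principle from one first variation. The argument applies to
time-dependent hamiltonians, long times and long chords alike. The
Hamilton--Jacobi equation and the law of composition follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

An action principle in phase space needs a boundary condition, and each
boundary condition leads to its own kind of generating function. Fixing the
two end positions is natural on a cotangent bundle. On a phase space with no
preferred positions, one may instead fix the point halfway between the ends.
Generating functions of this midpoint go back to Poincar\'e (see \cite{W72}).
In euclidean space, Berry \cite{Be} and Marinov \cite{Ma} expressed them
through the area cut off by a chord, and Ozorio de Almeida \cite{Oz}
formulated the associated variational principle.

The natural curved setting is a symmetric symplectic space $(M,\omega)$,
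where geodesic reflection in any point is a canonical transformation
\cite{W94}\cite{Se}. For these spaces, Rios and Ozorio de Almeida
\cite[Theorem 8.1]{RO} established the \emph{central variational principle}.
Close a path $\nu:[0,t]\to M$ by a geodesic with midpoint $m$, and form
\[
\{\text{symplectic area enclosed}\}-\int_0^t h(\nu(t'),t')\,dt' .
\]
With $m$ fixed, the stationary paths are the trajectories of $h$. As a
function of $m$, the stationary value generates the flow at time $t$.

The proof in \cite{RO} takes several stages. A composition law for two
generating functions is derived from a groupoid structure on part of $TM$ and
the holonomy of a circle bundle. This law is iterated, the number of factors
is sent to infinity, and a further decomposition carries the result past
caustics. A second route to the stationary value is due to Karasev
\cite{K1}\cite[Theorem 4.1]{K2}. It works on more general symplectic
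manifolds, and is stated for autonomous $h$ and small $t$. It relies on his
``Ether Hamiltonian'', the solution of a zero curvature equation, and on the
associated local groupoid in $T^*M$. This is the closest earlier work known
to us. In particular, the area swept by a moving chord appears in
\cite[Theorem 3.2 and proof of Theorem 8.1]{K2}, where it is evaluated by
lifting to $T^*M$.

Our proof starts from that swept area. Its rate of change is a $1$-form $Z$
on all of $TM$. Cartan's formula and the oddness of an integrand show that
$Z$ is precisely the potential used in \cite{RO} to define generating
functions (\S 2). But $Z$ is also, by its definition, the chord's
contribution to the first variation of the action, and the principle follows
at once (\S 3). No groupoid, bundle, composition law or limit of polygons
enters. Since we work at one fixed time, caustics at earlier times need no
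discussion. The Hamilton--Jacobi equation and the composition law then come
out as consequences (\S 4). The Appendix deals with the exceptional chords
which \cite{RO} identifies with one another.

The tools themselves are classical. The first variation of the area of a
loop, and the use of the action as a generating function, are textbook
material \cite{MS}. Paths whose ends are related by a fixed symplectomorphism
are familiar from Floer theory \cite{DS}. Integrating a form along a flow is
the usual homotopy operator, and averaging along a spray is used for a
related purpose in \cite{CM}. The plane and the sphere will serve to check
signs and normalizations along the way.

\section{The Central Potential}

Let $(M,\omega)$ be a symmetric symplectic space. Thus $M$ has a complete
affine connection and a smooth family of involutions $\cR_m$, $m\in M$, with
\begin{equation}\label{refl}
\cR_m^*\omega=\omega ,\qquad \cR_m(\Exp_m v)=\Exp_m(-v).
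\end{equation}
No other property of $M$ will be used. We write $\delta$ for the derivative
with respect to the parameter $\varepsilon$ of a family, and $\rfloor$ for
contraction in the first slot.

\begin{definition}
The \textbf{chord} of $\tau=(m,v)\in TM$ is the geodesic
$c(s)=\Exp_m(sv)$, $-1\le s\le1$. Its center is $P_0(\tau)=m$ and its ends
are $P_\pm(\tau)=c(\pm1)$. The \textbf{central potential} is the $1$-form on
$TM$ given by
\begin{equation}\label{Z}
Z(\delta\tau)=\int_{-1}^{1}\omega\bigl(c'(s),\delta c(s)\bigr)\,ds .
\end{equation}
\end{definition}

\begin{lemma}\label{pot}
We have $dZ=P_+^*\omega-P_-^*\omega$, and $Z(\delta\tau)=0$ whenever
$\delta m=0$.
\end{lemma}

\begin{proof}
Let $g_s$ be the geodesic flow on $TM$ and $G$ its generator, so that
$c(s)=P_0(g_s\tau)$. Then \eqref{Z} reads
$Z=\int_{-1}^1 g_s^*(G\rfloor P_0^*\omega)\,ds$. As $\omega$ is closed,
Cartan's formula gives
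\[
dZ=\int_{-1}^1\frac{d}{ds}\,g_s^*P_0^*\omega\;ds=P_+^*\omega-P_-^*\omega .
\]
A vector with $\delta m=0$ is tangent to a family of chords with a common
center $m$. All of them satisfy $c(-s)=\cR_m(c(s))$, whence
\[
c'(-s)=-d\cR_m\,c'(s),\qquad \delta c(-s)=d\cR_m\,\delta c(s).
\]
Since $\cR_m$ preserves $\omega$, the integrand of \eqref{Z} is odd in $s$.
\end{proof}

By the second assertion we may write $Z(\delta\tau)=z(\tau)\cdot\delta m$,
for a covector $z(\tau)\in T^*_mM$.

The two properties in Lemma \ref{pot} are those which define a central
potential in \cite[Definition 4.1]{RO}. The standard potential of \cite{RO}
is moreover normalized to vanish at $v=0$, as $Z$ plainly does. These
conditions determine the form on any neighborhood of the zero section with
connected fibers. Indeed, the difference of two solutions is a closed form
$\sum b_i(m,v)\,dm^i$, so the $b_i$ do not depend on $v$, and they vanish at
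$v=0$. Hence $Z$ is the standard potential. The nonstandard potentials, used
for long chords, are chosen in \cite[Proposition 6.1$'$ and the comment after
it]{RO} to come from its extension to all of $TM$, so they too are given by
$Z$.

\begin{definition}
Let $\alpha$ be a canonical transformation of $M$. A \textbf{branch} of
$\alpha$ over a connected open set $U\subset M$ is a $C^1$ section
$F:U\to TM$ with $P_+\circ F=\alpha\circ P_-\circ F$. A \textbf{central
action} for $\alpha$ on this branch is a function $f$ on $U$ which solves the
central equation
\begin{equation}\label{central}
df=F^*Z,\qquad\text{that is,}\qquad df(m)=z(F(m)).
\end{equation}
\end{definition}

This is equation (4.3) of \cite{RO} for short chords, and (4.3$'$) for long
ones. It determines $f$ up to an additive constant.

\medskip\noindent
\emph{Examples:} On a flat space $c(s)=m+sv$, and \eqref{Z} gives
$z=2\,v\rfloor\omega$. On the unit sphere, move the chord by the rotation
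whose axis is orthogonal to $m$ and $\delta m$. The normal component of
$\delta c(s)$ is then $\cos(s|v|)$ times that of $\delta m$, so
\[
z=2\,\frac{\sin|v|}{|v|}\;v\rfloor\omega .
\]
On the hyperbolic plane $\sinh$ replaces $\sin$. These agree with the
potentials listed in \cite[\S 3]{RO}.

\section{The Central Variational Principle}

So that areas make sense, paths are taken continuous and piecewise $C^1$. A
family of paths is a continuous map of $(\varepsilon,\sigma)$ which is $C^1$
on each of finitely many strips $\sigma_i\le\sigma\le\sigma_{i+1}$. Let
$\Pi\subset\mathbb{R}$ be the countable group of integrals of $\omega$ over
spheres in $M$.

\begin{definition}
A loop $\gamma$ in $M$ is \textbf{reducible} if it bounds a disc. Its
\textbf{area} $\cS(\gamma)$ is the integral of $\omega$ over such a disc.
\end{definition}

\begin{lemma}\label{area}
The area is well defined modulo $\Pi$. Along a family of reducible loops it
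can be chosen continuously, and every continuous choice satisfies
\begin{equation}\label{dS}
\delta\cS=\oint\omega(\delta\gamma,\partial_\sigma\gamma)\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Two discs with the same boundary form a sphere. In a family, span
$\gamma_\varepsilon$ by a disc for $\gamma_0$ together with the cylinder
swept by the loop. This cylinder has area
$\int_0^\varepsilon\oint\omega(\delta\gamma,\partial_\sigma\gamma)\,
d\sigma\,d\varepsilon'$, which gives \eqref{dS}. Any other continuous choice
differs from this one by a constant, because $\Pi$ is countable.
\end{proof}

Now let $h$ be a hamiltonian on $M\times[0,T]$, with vector field $v_h$
defined by $v_h\rfloor\omega=-dh$, where $d$ acts on $M$ only. We assume that
$h$ and $dh$ are continuous, and that the flow $\alpha_t$ of $v_h$ is a $C^1$
family of canonical transformations, with $\alpha_0=\mathrm{id}$. No
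derivative of $h$ with respect to time is required. Fix $t\in[0,T]$.

\begin{definition}
A \textbf{circuit centered on $m$} is a pair $(\nu,\tau)$, where
$\tau\in T_mM$ and $\nu:[0,t]\to M$ is a path from $P_-(\tau)$ to
$P_+(\tau)$. We view it as the loop which follows $\nu$ and returns along the
chord of $\tau$. If this loop is reducible, its \textbf{action} is
\[
\cA(\nu,\tau)=\cS(\nu,\tau)-\int_0^t h(\nu(t'),t')\,dt' .
\]
The circuit is \textbf{stationary} if $\delta\cA=0$ in every family of
circuits which passes through it and keeps $m$ fixed.
\end{definition}

By Lemma \ref{area}, the action is well defined up to the constants in $\Pi$.
The remaining assertions of \cite[Theorem 8.1]{RO} are as follows.

\begin{theorem}[Central variational principle]\label{main}
\
\begin{enumerate}
\item[(i)] A reducible circuit $(\nu,\tau)$ is stationary if and only if
$\nu$ is a classical trajectory, that is, $\nu(t')=\alpha_{t'}(\nu(0))$.
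\item[(ii)] Let $f$ be a central action for $\alpha_t$ on any branch
$F:U\to TM$, and let $\nu_m$ be the trajectory which starts at $P_-(F(m))$.
Suppose that the circuit $(\nu_m,F(m))$ is reducible for one $m\in U$, hence
for all. Then, after adding a constant to $f$, we have for every $m\in U$,
modulo $\Pi$,
\begin{equation}\label{cvp}
f(m)=\Stat_{(\nu,\tau)}
\Bigl\{\cS(\nu,\tau)-\int_0^t h(\nu(t'),t')\,dt'\Bigr\},
\end{equation}
where the circuits are centered on $m$ and the stationary value is taken at
$(\nu_m,F(m))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take any family of reducible circuits, with the center free to move. In
\eqref{dS} the path contributes $\int_0^t\omega(\delta\nu,\dot\nu)\,dt'$. The
chord, being traversed backwards, contributes
$-\int_{-1}^1\omega(\delta c,c')\,ds=Z(\delta\tau)$. Since
$dh(\delta\nu)=\omega(\delta\nu,v_h)$, we obtain
\begin{equation}\label{master}
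\boxed{\ \delta\cA=\int_0^t\omega(\delta\nu,\dot\nu-v_h)\,dt'
+Z(\delta\tau).\ }
\end{equation}

(i) When $m$ is fixed, the last term vanishes by Lemma \ref{pot}. So every
trajectory is stationary. Conversely, suppose that $\dot\nu\neq v_h$ at some
interior time $t_0$ which is not a corner. In a chart around $\nu(t_0)$, pick
a constant vector $w$ with $\omega(w,\dot\nu-v_h)>0$ near $t_0$. Keep $\tau$
fixed and replace $\nu$ by $\nu+\varepsilon\chi w$, where $\chi\ge0$ is a
bump function supported near $t_0$. Then $\delta\cA>0$. Hence a stationary
path satisfies $\dot\nu=v_h$ away from its corners. The continuous path
$\alpha_{t'}^{-1}(\nu(t'))$ then has zero derivative away from finitely many
points, so it is constant.

(ii) Let $m$ move along a $C^1$ curve in $U$. The circuits $(\nu_m,F(m))$
form a family, and each is stationary by (i). This time the integral in
\eqref{master} vanishes, and \eqref{central} gives
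\[
\delta\cA=(F^*Z)(\delta m)=df(\delta m).
\]
Thus $f(m)-\cA(\nu_m,F(m))$ is constant, modulo $\Pi$, along every such
curve, and therefore on the connected set $U$.
\end{proof}

The ambiguity $\Pi$ loses nothing. Being countable, it allows only one
continuous solution $f$ of \eqref{cvp} on $U$, up to a constant. Notice also
that the branch $F$ was not assumed to be a deformation of the zero section.

\medskip\noindent
\emph{Examples:} On the plane take $\omega=dp\wedge dq$ and
$h=\frac12(p^2+q^2)$. A trajectory of radius $r$ and its chord enclose the
area $\frac12r^2(t-\sin t)$, while $\int h\,dt'=\frac12r^2t$ and
$|m|=r|\cos(t/2)|$. Therefore
\[
f(m)=-|m|^2\tan(t/2),
\]
on either side of the caustic at $t=\pi$. On the sphere take
$\omega=\sin\theta\,d\theta\wedge d\varphi$, $h=-\cos\theta$ and $0<t<\pi$.
The north pole and the short chord form an isosceles triangle with angles
$t,\beta,\beta$. For a trajectory at colatitude $\theta_0$ the enclosed area
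is $t(1-\cos\theta_0)-(t+2\beta-\pi)$, so $\cA=\pi-2\beta$. If $m$ has
colatitude $\theta$, then $\cos\beta=\sin(t/2)\cos\theta$, and
\[
f(m)=2\arcsin\bigl(\sin(t/2)\cos\theta\bigr).
\]
Up to the sense of rotation, this is formula (5.3) of \cite{RO}.

\section{Evolution and Composition of Central Actions}

The same variation yields two further laws of \cite{RO}. We first let the
time vary.

\begin{corollary}
Let $F_t$ be branches of $\alpha_t$, with reducible circuits, such that
$F_t(m)$ is $C^1$ in $(m,t)$. A continuous choice $\Psi(m,t)$ of the
stationary value \eqref{cvp} satisfies the Hamilton--Jacobi equation
\[
\partial_t\Psi(m,t)+h\bigl(P_+(F_t(m)),t\bigr)=0 .
\]
\end{corollary}

\begin{proof}
Rescaling the paths to a fixed interval changes $\delta\nu$ by a multiple of
$\dot\nu$, which does not affect \eqref{dS}. So the only new term in
\eqref{master} is $-h(\nu(t),t)\,\delta t$, from the upper limit of
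$\int h\,dt'$. On trajectories with $m$ fixed, the other two terms vanish.
\end{proof}

In particular, on the branch which starts from the zero section with
$\Psi(m,0)=0$, we get $\Psi(m,t)=-t\,h(m,0)+o(t)$. The constant fixed by
\eqref{cvp} is thus the one used in \cite{RO}.

Next, place chords $\tau_1,\dots,\tau_n$ head to tail, and return to the
start along a chord $\tau$ traversed backwards. Let $m_1,\dots,m_n,m$ be the
centers. If this polygon is reducible, with area $\Delta$, then \eqref{dS}
and \eqref{Z} give
\begin{equation}\label{poly}
\delta\Delta=z(\tau)\cdot\delta m-\sum_i z(\tau_i)\cdot\delta m_i .
\end{equation}
So the area stays constant when the polygon is deformed with its midpoints
held fixed. We also obtain the composition law of \cite[\S\S 6, 7]{RO}, with
$\Delta$ regarded as a function of the polygon.

\begin{corollary}
Let $f_i$ be central actions for canonical transformations $\phi_i$ on
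branches $F_i$, and put $W=\sum_i f_i(m_i)+\Delta$. Every reducible polygon
with $\tau_i=F_i(m_i)$ makes $W$ stationary at fixed $m$. If such polygons
depend in a $C^1$ way on $m$, the stationary value is locally a central
action for $\phi_n\circ\dots\circ\phi_1$. Wherever the $m_i$ can be varied
independently at fixed $m$, stationarity is equivalent to the central
equations $z(\tau_i)=df_i(m_i)$.
\end{corollary}

\begin{proof}
When $\tau_i=F_i(m_i)$ for all $i$, the ends of $\tau$ are related by
$\phi_n\circ\dots\circ\phi_1$. All three claims now follow from
\eqref{central} and \eqref{poly}, since
\[
\delta W=\sum_i\bigl(df_i(m_i)-z(\tau_i)\bigr)\cdot\delta m_i
+z(\tau)\cdot\delta m . \qedhere
\]
\end{proof}

\section{Conclusion}

The two halves of the central variational principle are the two terms of
\eqref{master}. Fixing the center removes the second term and leaves
Hamilton's equation. Restricting to trajectories removes the first and leaves
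the central equation. The symmetry of $M$ is needed for just one fact: a
chord which moves about a fixed center sweeps out no symplectic area.

\section*{Appendix}

\noindent
\emph{Identified chords.} The nonstandard sheets of
\cite[Definition 3.5]{RO} are quotients, in which certain chords with the
same center and ends count as one. On the sphere, for instance, this happens
to all chords with a given center and $|v|=\pi$. A section through such a
point has $C^1$ ends $P_\pm(F(m))$ and satisfies $df(m)=z(F(m))$, but the
representative $F(m)$ may jump. We check that the principle persists for such
sections, the circuits $(\nu_m,F(m))$ being reducible as before.

Call a path $b:[-1,1]\to M$ a \emph{bent chord} centered on $m$ if $b(0)=m$
and $b(-s)=\cR_m(b(s))$. In a family of bent chords,
\[
\delta b(-s)=d\cR_m\,\delta b(s)+Y(b(-s)),\qquad
Y=\partial_\varepsilon\big|_{\varepsilon=0}\,\cR_{m_\varepsilon}\circ\cR_m ,
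\]
where $m=m_0$. The parity argument of Lemma \ref{pot} now gives
\begin{equation}\tag{A.1}\label{bent}
\int_{-1}^1\omega(b',\delta b)\,ds=-\frac12\int_b Y\rfloor\omega .
\end{equation}
(The right side is essentially Karasev's formula \cite[(3.14)]{K1}; compare
also \cite{Se}.) The field $Y$ is linear in $\delta m$. The form
$Y\rfloor\omega$ is closed, since each $\cR_{m_\varepsilon}\circ\cR_m$ is
symplectic. So \eqref{bent} depends only on $\delta m$ and on the homotopy
class of $b$ with fixed ends, and it vanishes when $\delta m=0$. Formula
\eqref{master} holds for bent chords, with \eqref{bent} as its last term.
Part (i) of Theorem \ref{main} is therefore unchanged.

For part (ii), start from the chord of $F$ at any one point. Extend it to a
$C^1$ family of bent chords $b_m$, for nearby $m$, with center $m$ and ends
$P_\pm(F(m))$: deform one half and reflect it. Both $b_m$ and the chord of
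$F(m)$ close $\nu_m$ into a reducible loop, so they are homotopic with fixed
ends. Hence \eqref{bent} equals $z(F(m))\cdot\delta m=df(\delta m)$, and as
before $f(m)-\cA(\nu_m,b_m)$ is constant modulo $\Pi$.

It remains to replace $b_m$ by the geodesic chord. Suppose that their halves
are homotopic with fixed ends, as they always are when $M$ is simply
connected. Reflecting the homotopy gives a deformation through bent chords
with fixed center and ends. By \eqref{bent} it sweeps no area, and
\eqref{cvp} follows as stated. In any other case, a disc between the two
chords and its image under $\cR_m$ form a sphere of twice the area. Then
\eqref{cvp} holds modulo the countable group $\frac12\Pi$, which again
determines $f$ up to a constant.

\end{document}
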